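\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The quantitative Khintchine--Groshev Theorem on manifolds]{An elementary proof of the quantitative Khintchine--Groshev Theorem on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiceam, Beresnevich, Levesley, Velani and Zorin obtained an explicit form of the convergence Khintchine--Groshev Theorem for $l$--non--degenerate $d$--dimensional submanifolds of $\R^n$. We give a short, self--contained proof based on polynomial interpolation and the row expansion of a determinant. It needs no skew gradients, no covering theorem and no imported non--divergence estimate. The exponent $d(n+1)(2l-1)$ in their theorem is lowered to $ln$, and their explicit constants are recovered.
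\end{abstract}

\maketitle

\noindent{\small 2020 {\it Mathematics Subject Classification}\/: Primary 11J83; Secondary 11J13, 11K60}\medskip

\noindent{\small{\it Keywords and phrases}\/: Khintchine--Groshev Theorem, non--degenerate manifolds, explicit measure estimates.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several schemes for interference alignment in wireless networks rely on lower bounds for integer linear forms at a random point of a manifold; see for instance \cite{MOMK}. This paper concerns the proof of such bounds. Let $\Psi:\Z^n\to[0,\infty)$ satisfy
\begin{equation}\label{sum}
0<\Sigma_\Psi:=\sum_{\vv q\in\Z^n\setminus\{\vv0\}}\Psi(\vv q)<\infty .
\end{equation}
Write $\|\cdot\|$ for the distance to the nearest integer and, for $\kappa>0$, put
\[
\cB_n(\Psi,\kappa):=\big\{\vv y\in\R^n:\|\vv q\cdot\vv y\|>\kappa\Psi(\vv q)\ \text{ for all }\vv q\in\Z^n\setminus\{\vv0\}\big\}.
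\]
A union bound shows that this set misses at most $2\kappa\Sigma_\Psi$ of the volume of a unit cube. On a proper submanifold of $\R^n$ that bound says nothing, and one is led to the following question from \cite{ABLVZ}.

\medskip
\noindent\textbf{Problem.} \textit{How small must $\kappa$ be for a random point of a given manifold to lie in $\cB_n(\Psi,\kappa)$ with probability at least $1-\delta$?}
\medskip

The answer given in \cite{ABLVZ} is recalled in \S\ref{sec:man}, together with our version of it and a comparison of the methods. The remaining sections contain the proof, which uses no result from the works cited.

\section{Diophantine approximation on manifolds}\label{sec:man}

A $C^l$ submanifold $\cM$ of $\R^n$ is \emph{$l$--non--degenerate} at a point if the partial derivatives of orders $1,\dots,l$ of a local parameterisation span $\R^n$ there. For compact $\cM$, let $|\cdot|_\cM$ be the induced Lebesgue measure, normalised to have mass one. We call $\Psi$ \emph{monotonic} if it does not increase when one non--zero coordinate of $\vv q$ is moved away from zero.

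Bernik, Kleinbock and Margulis \cite{BKM} proved the convergence Khintchine--Groshev Theorem for non--degenerate manifolds and monotonic $\Psi$. For $\Psi$ depending only on $\|\vv q\|_\infty$ it was also proved by Beresnevich \cite{Ber}. It follows that some $\kappa>0$ answers the Problem. Adiceam, Beresnevich, Levesley, Velani and Zorin showed that $\kappa$ can be taken polynomial in $\delta$.

\begin{theoremA}[{\cite[Theorem 3]{ABLVZ}}]
Suppose that the compact $C^{l+1}$ submanifold $\cM\subset\R^n$ has dimension $d$ and is everywhere $l$--non--degenerate, and that $\Psi$ is monotonic and satisfies \eqref{sum}. Then $|\cB_n(\Psi,\kappa)\cap\cM|_\cM\ge1-\delta$ for $0<\delta<1$ and
\[
\kappa=\min\big\{\kappa_0,\ C_0\Sigma_\Psi^{-1}\delta,\ C_1\delta^{D}\big\},\qquad D:=d(n+1)(2l-1),
\]
where $\kappa_0,C_0,C_1>0$ depend only on $\Psi$ and $\cM$.
\end{theoremA}

The constants are computed in \cite[Theorem 6]{ABLVZ}. Analogues for affine subspaces and for simultaneous approximation appear in \cite{GG} and \cite{Datta}. We prove the following.

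\begin{theorem}\label{main}
Suppose that the compact $C^{\max\{l,2\}}$ submanifold $\cM\subset\R^n$ is everywhere $l$--non--degenerate. There is $c=c(\cM,l)>0$ such that, for every monotonic $\Psi$ satisfying \eqref{sum} and every $0<\delta<1$,
\[
|\cB_n(\Psi,\kappa)\cap\cM|_\cM\ge1-\delta\qquad\text{whenever}\qquad 0<\kappa\le c\,\Sigma_\Psi^{-1}\delta^{ln}.
\]
\end{theorem}

This contains Theorem A, because
\begin{equation}\label{D}
D\ge 2ln .
\end{equation}
Indeed, \eqref{D} is clear for $d\ge2$. For $d=1$, non--degeneracy forces $l\ge n$, and so $D-2ln=2l-n-1\ge0$.

\begin{remark}[Other measures]
Let $\mu$ be a probability measure absolutely continuous with respect to $|\cdot|_\cM$, and choose $\omega\in(0,1)$ such that $|X|_\cM\le\omega$ implies $\mu(X)\le\delta$. By Theorem~\ref{main},
\[
\mu(\cB_n(\Psi,\kappa)\cap\cM)\ge1-\delta\qquad\text{whenever}\qquad 0<\kappa\le c\,\Sigma_\Psi^{-1}\omega^{ln}.
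\]
If $\mu$ has density $h\in L_p$ with $1<p\le\infty$, H\"older's inequality allows $\omega=(\delta/\|h\|_p)^{p/(p-1)}$, the exponent being $1$ for $p=\infty$. By \eqref{D}, Theorem A therefore holds with its exponent $D$ for every square integrable density, with $C_1$ depending also on $\|h\|_2$.

In \cite{ABLVZ}, Theorem A is worded for all absolutely continuous $\mu$. However, the passage from $|\cdot|_\cM$ to $\mu$ indicated there uses an $L_p$ bound on the density, and some such condition is necessary. On the unit circle, take $\mu$ with $\mu\{|y_1|\le t\}=1/\log(1/t)$ for small $t$. The vector $\vv q=(1,0)$ alone then forces $\kappa\Psi(1,0)\le e^{-1/\delta}$ for small $\delta$.
\end{remark}

\noindent{\em The method and its sources.} As in \cite{BKM} and \cite{ABLVZ}, we separate linear forms with big gradient from those with small gradient. The former are handled by a version of an argument which \cite{BKM} attributes to Bernik. For the latter, both papers adapt the quantitative non--divergence estimate of Kleinbock and Margulis \cite{KM} to lattices that record a function together with its gradient. They must then prove sublevel estimates, on all scales, for the skew gradients $F\nabla G-G\nabla F$. De Saxc\'e \cite{Sax} has given a new proof of non--divergence, but its hypotheses still have to be verified in this way. We make two changes, which to our knowledge are new.

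\begin{enumerate}
\item[$\bullet$] \emph{The gradient is frozen} (\S\ref{sec:small}). On each cube of a fine grid we evaluate the gradient at one fixed point. Every determinant that arises is then a linear combination of $1$ and the coordinate functions, and skew gradients never appear.
\item[$\bullet$] \emph{Flags of sublattices are replaced by an exchange inequality} (\S\ref{sec:minors}). Two $j$--tuples with small minors and different spans yield a $(j+1)$--tuple with small minors. This gives a direct induction on $j$.
\end{enumerate}

The outcome of the second step, Proposition~\ref{minors}, is a variant of a special case of the Kleinbock--Margulis estimate; compare \cite[Theorem 5.4]{KM}. The use of minors, and of maximal regions on which they are small, comes from \cite{KM}. The alternative between one span and two is in the spirit of Sprind\v zuk's essential and inessential domains \cite{Spr,Ber}. The exchange inequality is a relative of the submodularity of covolumes used in \cite{EMM,Sax}. Finally, \S\ref{sec:sub} combines the interpolation argument of \cite[\S3]{KM} with the ray argument of Brudnyi and Ganzburg \cite{BG}; see \cite{Yom} for related inequalities for smooth functions.

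\section{Preliminaries for Theorem~\ref{main}}

Cubes are closed and have edges parallel to the axes, and $U:=[0,1]^d$. We write $|X|$ for the Lebesgue measure of $X\subset\R^d$ and $\|F\|_B$ for $\max_B|F|$. The derivative of order $k$ along a unit vector $u$ is $\partial_u^k$.

\subsection{Localisation}\label{loc}
We work with maps $\vv f=(f_1,\dots,f_n):U\to\R^n$ of the following kind.

\medskip
\noindent{\bf Assumption 1.} {\em The map $\vv f$ is $C^{\max\{l,2\}}$, and there are $M\ge1$ and $s>0$ such that, for each unit vector $\vv v\in\R^n$,
\begin{enumerate}
\item[(i)] $|\partial_u^k(\vv v\cdot\vv f)|\le M$ on $U$ for all unit vectors $u$ and all $1\le k\le\max\{l,2\}$;
\item[(ii)] $|\partial_u^k(\vv v\cdot\vv f)|\ge s$ on $U$ for some unit vector $u$ and some $1\le k\le l$, both depending on $\vv v$.
\end{enumerate}
We put $R:=M/s\ge1$.}
\medskip

Let $\vv f$ parameterise the manifold of Theorem~\ref{main} near $\vv f(x_0)$. By non--degeneracy, the continuous function
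\[
\vv v\mapsto\max_{1\le k\le l}\ \max_u|\partial_u^k(\vv v\cdot\vv f)(x_0)|
\]
is positive on the unit sphere, and so has a positive minimum there. By continuity of the derivatives of $\vv f$, conditions (i) and (ii) hold on a small cube about $x_0$, which we rescale to $U$. Since $\cM$ is compact, it is the union of finitely many sets $\vv f(U)$ with $\vv f$ satisfying Assumption~1.

\subsection{Auxiliary statements}
For $N\in\N$, let $\cI_N$ be the subdivision of $U$ into $N^d$ cubes of side $1/N$. The first statement deals with big gradients.

\begin{lemma}\label{big}
Let $I\in\cI_N$, $F\in C^1(I)$ and $K\ge N$. Suppose that each partial derivative of $F$ varies by at most $K$ on $I$, and that $\|\nabla F\|_\infty\ge2K$ somewhere on $I$. Then, for all $\ve\ge0$,
\[
|\{x\in I:\|F(x)\|\le\ve\}|\le6\ve|I| .
\]
\end{lemma}

\begin{proof}
Choose $i$ with $b:=\|\partial_iF\|_I\ge2K$, so that $b/2\le|\partial_iF|\le b$ on $I$. On a segment of length $1/N$ in $I$ parallel to the $i$th axis, $F$ is monotonic and its image has length at most $b/N$. As $b/N\ge2$, the points of the image within $\ve$ of an integer have measure at most $2\ve(b/N+1)\le3\ve b/N$. Their preimage has measure at most $6\ve/N$. Now apply Fubini's theorem.
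\end{proof}

The second statement deals with small gradients. It is proved in \S\ref{sec:small}.

\begin{theorem}\label{small}
Let $\vv f$ satisfy Assumption 1. Given $T_1,\dots,T_n\ge1$, put $Q:=\max_iT_i$ and $\Pi:=T_1\cdots T_n$. Let $N\in\N$ satisfy $N^{l+1}\le Q$, and put $K:=\sqrt{nd}\,MQ/N$. For $\ve>0$ and $I\in\cI_N$, let $\cA_I$ be the set of $x\in I$ for which some $\vv q\in\Z^n\setminus\{\vv0\}$ satisfies
\[
\|\vv q\cdot\vv f(x)\|<\ve/\Pi,\qquad \max_I\|\nabla(\vv q\cdot\vv f)\|_\infty<2K,\qquad |q_i|\le T_i\quad(1\le i\le n).
\]
Then
\[
\sum_{I\in\cI_N}|\cA_I|\le72\cdot2^dn^2(ld)^3\left(\frac{R^{n+1}\ve}{N}\right)^{1/(ln)} .
\]
\end{theorem}

\section{An explicit version and proof of Theorem~\ref{main}}

With $q_i^+:=\max\{1,|q_i|\}$, define
\[
C_\Psi:=\sup_{\vv q\ne\vv0}\Psi(\vv q)\,q_1^+\cdots q_n^+\qquad\text{and}\qquad A:=144\cdot2^dn^2(ld)^3(2ln)^{2n}.
\]

\begin{theorem}\label{explicit}
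Let $\vv f$ satisfy Assumption 1, and let $\Psi$ satisfy \eqref{sum} and $C_\Psi<\infty$. Then, for all $\kappa>0$,
\begin{equation}\label{bound}
|\{x\in U:\vv f(x)\notin\cB_n(\Psi,\kappa)\}|\le6\kappa\Sigma_\Psi+A\big(R^{n+1}\kappa C_\Psi\big)^{1/(ln)} .
\end{equation}
In particular, this measure is at most $\delta$ for
\[
\kappa=\min\left\{\frac{\delta}{12\Sigma_\Psi},\ \frac1{R^{n+1}C_\Psi}\Big(\frac{\delta}{2A}\Big)^{ln}\right\}.
\]
\end{theorem}

To deduce Theorem~\ref{main}, let $\Psi$ be monotonic. Moving the non--zero coordinates of $\vv q\neq\vv0$ towards zero, without reaching it, produces $q_1^+\cdots q_n^+$ non--zero vectors (including $\vv q$) at which $\Psi\ge\Psi(\vv q)$. Hence $C_\Psi\le\Sigma_\Psi$. The finitely many maps of \S\ref{loc} are Lipschitz, so \eqref{bound} gives
\[
|\cM\setminus\cB_n(\Psi,\kappa)|_\cM\le c_1(\kappa\Sigma_\Psi)^{1/(ln)}\qquad\text{for }\kappa\Sigma_\Psi\le1,
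\]
where $c_1=c_1(\cM,l)\ge1$. Theorem~\ref{main} follows with $c=c_1^{-ln}$.

\subsection{Proof of Theorem~\ref{explicit} modulo Theorem~\ref{small}}
Given integers $t_1,\dots,t_n\ge0$, put
\[
T_i:=2^{t_i},\qquad N:=\max_i2^{\lfloor t_i/(l+1)\rfloor},
\]
and let $Q,\Pi,K$ be as in Theorem~\ref{small}. Then $N^{l+1}\le Q$ and $K\ge N$. Consider the block of those $\vv q\ne\vv0$ with $T_i/2<q_i^+\le T_i$ for all $i$. These blocks partition $\Z^n\setminus\{\vv0\}$.

Let $\vv q$ lie in the block and let $I\in\cI_N$. By Assumption 1(i), the Hessian of $\vv q\cdot\vv f$ has operator norm at most $\sqrt nMQ$. So each partial derivative of $\vv q\cdot\vv f$ varies by at most $K$ on $I$. Consider the set
\[
\{x\in I:\|\vv q\cdot\vv f(x)\|\le\kappa\Psi(\vv q)\}.
\]
If $\max_I\|\nabla(\vv q\cdot\vv f)\|_\infty\ge2K$, its measure is at most $6\kappa\Psi(\vv q)|I|$ by Lemma~\ref{big}. Summed over all $I$ and $\vv q$, these bounds give the first term of \eqref{bound}.

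Otherwise the set lies in $\cA_I$ with $\ve=2^n\kappa C_\Psi$, because $\Psi(\vv q)<2^nC_\Psi/\Pi$. We apply Theorem~\ref{small} once to each block. A maximum is at least the geometric mean, and $1-2^{-z}\ge z/2$ for $0\le z\le1$, so
\[
\sum_{t_1,\dots,t_n\ge0}N^{-1/(ln)}\le\Big((l+1)\sum_{m\ge0}2^{-m/(ln^2)}\Big)^n\le\big(2(l+1)ln^2\big)^n\le(2ln)^{2n}.
\]
This gives the second term of \eqref{bound}. \qed

\subsection{Recovering the constants of \cite{ABLVZ}}
We check that \eqref{bound} implies \cite[Theorem 6]{ABLVZ} with the value of $\kappa$ given there. Nothing else depends on this subsection. In it, the symbols $r,s_0,M,\tau,\rho_1,\rho_2,\rho,V_d,K_d,K_0,S_n$ have the meaning assigned in \cite[\S\S5--6]{ABLVZ}. In particular, $\vv f$ is a Monge parameterisation, whence $s_0\le1\le M$, and the claim is that the exceptional set fills at most a proportion $\delta<1$ of a ball of radius $r$.

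The cube circumscribed about that ball has $\gamma:=2^d/V_d$ times its volume. The restriction on $r$ in \cite{ABLVZ} gives $\sqrt d\,rM\le s_0/2$. By the mean value theorem, Assumption~1 therefore holds after rescaling this cube to $U$, with $R=2M/(s_0(2r)^l)$. We must show that each term of \eqref{bound} is at most $\delta/(2\gamma)$.

For the first term this follows from $\kappa\le\delta/(2K_d\Sigma_\Psi)$ and $K_d\ge6\gamma$. For the second, the definitions give
\[
\kappa\le\Big(\frac{\delta}{2K_0S_n}\Big)^D,\qquad K_0^D\ge\frac{\gamma^DC_\Psi}{\rho^{n+1}},\qquad
R\rho\le\frac{R\rho_1\rho_2}{2M^2}\le\rho_2\le\tau\le r^l .
\]
They also give $r^{-1}\ge10^7\,3^{n+d+2}dl^3\ge144\cdot2^dn^2(ld)^3$ and $S_n\ge\frac12(4D+1)^n\ge(2ln)^n$. Thus $Ar\le S_n^2$. By \eqref{D}, the second term is at most $Ar\,(\delta/(2\gamma S_n))^2\le\delta/(2\gamma)$, as required.

\section{Proof of Theorem~\ref{small}}\label{sec:small}

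From now on $\vv f$ satisfies Assumption 1. Let $V$ be the space of functions $F=q_0+q_1f_1+\dots+q_nf_n$ with real coefficients $q_i=q_i(F)$, and let $V_\Z$ consist of those with integer coefficients. By Assumption 1(ii), the functions $1,f_1,\dots,f_n$ are linearly independent on every cube in $U$.

Let $a_1,\dots,a_n$ be linear forms on $V$ that vanish on the constants. To a tuple $w=(F_1,\dots,F_j)$ in $V$ with $1\le j\le n+1$ we attach the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}
F_1(x)&a_1(F_1)&\cdots&a_n(F_1)\\
\vdots&\vdots&&\vdots\\
F_j(x)&a_1(F_j)&\cdots&a_n(F_j)
\end{pmatrix}.
\end{equation}
A \emph{main minor} of $w$ is a $j\times j$ minor that uses the first column. Only that column depends on $x$, so \emph{every main minor is an element of $V$}. Let $H_w(x)$ be the largest absolute value at $x$ of a main minor. The following two propositions are proved in \S\ref{sec:minors} and \S\ref{sec:sub}.

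\begin{proposition}\label{minors}
Let $I\subset U$ be a cube and $\rho>0$. Let $\cF\subset V\setminus\{0\}$ be a set on which $|a_1|,\dots,|a_n|\le1$. Suppose that $\|H_w\|_I\ge\rho$ for every linearly independent tuple $w$ from $\cF$. Then, for all $\eta>0$,
\[
|\{x\in I:|F(x)|<\eta\text{ for some }F\in\cF\}|\le12\cdot2^dn^2d\,\Big(\frac{R^n\eta}{\rho}\Big)^{1/(ln)}|I| .
\]
\end{proposition}

\begin{proposition}\label{sub}
Let $B\subset U$ be a cube of side $r$.
\begin{enumerate}
\item[(a)] If $F\in V\setminus\{0\}$ and $\ve>0$, then $|\{x\in B:|F(x)|\le\ve\|F\|_B\}|\le6d(R\ve)^{1/l}|B|$.
\item[(b)] If $F\in V_\Z\setminus\{0\}$, then $\|F\|_B\ge R^{-1}\big(r/(2ld)\big)^l$.
\item[(c)] For some unit vector $u$, the function $g:=\min\{1,|\partial_uf_1|/s\}$ satisfies $\int_Ug^{-1/l}\le2l^2d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{small} modulo Propositions~\ref{minors} and~\ref{sub}]
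Relabel the coordinates so that $T_1=Q$, and take $u$ and $g$ from Proposition~\ref{sub}(c). Fix $I\in\cI_N$ and a point $y\in I$ with $g(y)>0$. We freeze the gradient at $y$ by setting
\[
a_1(F):=\frac{\partial_uF(y)}{2\sqrt d\,K},\qquad a_i(F):=\frac{q_i(F)}{T_i}\quad(2\le i\le n).
\]
Let $\cF$ be the set of non--zero $F\in V_\Z$ with $|a_i(F)|\le1$ for all $i$. For each $x\in\cA_I$ there is $F\in\cF$ with $|F(x)|<\ve/\Pi$. We claim that Proposition~\ref{minors} applies with
\[
\rho:=\frac{N\,g(y)}{n(2ld)^lR\,\Pi}.
\]

Let $w=(F_1,\dots,F_j)$ be a linearly independent tuple from $\cF$. For $0\le i\le n$, let $\vv c_i\in\Z^j$ be the column with entries $q_i(F_1),\dots,q_i(F_j)$. These columns span $\R^j$, so the span $W$ of $\vv c_2,\dots,\vv c_n$ has dimension at least $j-2$. Note that a product of $T_i$ over distinct indices $i\ge2$ is at most $\Pi/Q$.

\smallskip
\emph{Case 1: $\dim W\ge j-1$.} Choose $j-1$ independent columns among $\vv c_2,\dots,\vv c_n$. Together with the first column of \eqref{matrix}, they have as determinant a non--trivial integer combination of $F_1,\dots,F_j$. This is a non--zero element of $V_\Z$. By Proposition~\ref{sub}(b) and $Q\ge N^{l+1}$,
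\[
\|H_w\|_I\ge\frac Q\Pi\cdot\frac1{R(2ldN)^l}\ge\rho .
\]

\emph{Case 2: $\dim W=j-2$.} Choose a basis of $W$ among $\vv c_2,\dots,\vv c_n$. Together with $\vv c_0$ and $\vv c_1$ it forms an integer matrix of determinant $m\ne0$. Modulo $W$, the first two columns of \eqref{matrix} are
\[
\vv c_0+f_1(x)\,\vv c_1\qquad\text{and}\qquad\frac{\partial_uf_1(y)}{2\sqrt d\,K}\,\vv c_1 .
\]
The main minor on these two columns and the chosen ones shows that, for all $x$,
\[
H_w(x)\ge\frac Q\Pi\cdot\frac{|m|\,|\partial_uf_1(y)|}{2\sqrt d\,K}\ge\frac{N\,g(y)}{2d\sqrt n\,R\,\Pi}\ge\rho .
\]

This proves the claim. Apply Proposition~\ref{minors} with $\eta=\ve/\Pi$. Since $(n(2ld)^l)^{1/(ln)}\le3ld$ and $g\le1$, we obtain
\[
|\cA_I|\le36\cdot2^dn^2ld^2\Big(\frac{R^{n+1}\ve}{N}\Big)^{1/(ln)}g(y)^{-1/l}\,|I| .
\]
This holds for almost every $y\in I$. Average over $y\in I$, sum over $I$ and use Proposition~\ref{sub}(c).
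\end{proof}

\section{Proof of Proposition~\ref{minors}}\label{sec:minors}

In this section a \emph{tuple} is a linearly independent tuple from $\cF$. We begin with the exchange inequality.

\begin{lemma}\label{exchange}
If two $j$--tuples $w,w'$ with $j\le n$ have different spans, then some $(j+1)$--tuple $w''$ satisfies $H_{w''}\le j(H_w+H_{w'})$ everywhere.
\end{lemma}

\begin{proof}
Let $P_w$ be the largest absolute value of a $j\times j$ minor of \eqref{matrix} that avoids the first column. By symmetry we may assume that $P_w\le P_{w'}$. Choose an entry $F$ of $w'$ outside the span of $w$, and put $w'':=(w,F)$.

Append the row of $F$ to the matrix of $w$, and expand a main minor of $w''$ along this row. The first term is $\pm F(x)$ times a minor avoiding the first column. Each of the other $j$ terms is some $\pm a_i(F)$ times a main minor of $w$. Hence
\[
H_{w''}(x)\le|F(x)|P_w+jH_w(x).
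\]
Now append the same row to the matrix of $w'$. A row is repeated, so all minors of order $j+1$ vanish. Expand the one formed by the first column and the $j$ columns that realise $P_{w'}$. This gives
\[
|F(x)|P_{w'}\le jH_{w'}(x).
\]
As $P_w\le P_{w'}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{minors} modulo Proposition~\ref{sub}]
Define $\lambda$ by $(2n\lambda)^n\eta=\rho$. It suffices to bound the measure in question by $6nd\,2^d(R/\lambda)^{1/l}|I|$, so we may assume that $\lambda>1$. For $1\le j\le n+1$, put $\eta_j:=(2n\lambda)^{j-1}\eta$ and
\[
E_j:=\{x\in I:H_w(x)<\eta_j\text{ for some $j$--tuple }w\}.
\]
The set to be estimated is $E_1$.

The set $E_{n+1}$ is empty. Indeed, an $(n+1)$--tuple $w$ is a basis of $V$, so its only main minor is a constant multiple of that of the basis $1,f_1,\dots,f_n$. The matrix of the latter has first row $(1,0,\dots,0)$, so its determinant does not depend on $x$. Thus $H_w$ is constant, and by hypothesis it is at least $\rho=\eta_{n+1}$. It is therefore enough to prove that
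\begin{equation}\label{step}
|E_j\setminus E_{j+1}|\le6d\,2^d(R/\lambda)^{1/l}|I|\qquad(1\le j\le n).
\end{equation}

Fix $j$. Call a dyadic subcube $B$ of $I$ \emph{marked} if $\|H_w\|_B<\lambda\eta_j$ for some $j$--tuple $w$. By continuity, every point of $E_j$ lies in a marked cube. So the maximal marked cubes cover $E_j$, and their interiors are disjoint. The cube $I$ is not marked, since $\lambda\eta_j\le\rho$.

Let $B$ be a maximal marked cube, $w$ a tuple that marks it, and $B'$ its dyadic parent. Choose a main minor $G$ of $w$ with $\|G\|_{B'}=\|H_w\|_{B'}$. As $B'$ is not marked, $G\ne0$.

Take $x\in B\cap(E_j\setminus E_{j+1})$ and a $j$--tuple $w'$ with $H_{w'}(x)<\eta_j$. If $w$ and $w'$ had different spans, Lemma~\ref{exchange} would give $H_{w''}(x)<2n\lambda\eta_j=\eta_{j+1}$, contrary to $x\notin E_{j+1}$. So they have the same span. Their matrices then differ by a constant invertible left factor, and $H_{w'}$ is a constant multiple of $H_w$. Since $B'$ is not marked,
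\[
\frac{|G(x)|}{\|G\|_{B'}}\le\frac{H_w(x)}{\|H_w\|_{B'}}=\frac{H_{w'}(x)}{\|H_{w'}\|_{B'}}<\frac{\eta_j}{\lambda\eta_j}=\frac1\lambda .
\]
The function $G\in V$ was chosen independently of $x$. Proposition~\ref{sub}(a), applied on $B'$, gives
\[
|B\cap(E_j\setminus E_{j+1})|\le6d(R/\lambda)^{1/l}\,2^d|B| .
\]
Summing over the maximal marked cubes proves \eqref{step}.
\end{proof}

\section{Proof of Proposition~\ref{sub}}\label{sec:sub}

All three parts follow from one lemma.

\begin{lemma}\label{interp}
Let $B$ be a cube of side $r$, let $k\ge1$, and let $F\in C^k(B)$ satisfy $|\partial_u^kF|\ge s$ on $B$ for some unit vector $u$. Suppose that $E:=\{x\in B:|F(x)|\le t\}$ has measure $\theta|B|>0$. Then
\begin{equation}\label{first}
s\,r^k\le\big(2k\sqrt d/\theta\big)^k\,t .
\end{equation}
If also $|\partial_{v}^kF|\le M$ on $B$ for all unit vectors $v$, then
\begin{equation}\label{second}
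\|F\|_B\le(M/s)\,(6d/\theta)^k\,t .
\end{equation}
\end{lemma}

\begin{proof}
First let $\phi$ be a function of one variable with $|\phi|\le t$ on a compact set of measure at least $m>0$. Choosing points of that set greedily from the left, we find $z_0<\dots<z_k$ in it with gaps at least $m/k$. For $0\le j\le k$, the divided differences of $\phi$ satisfy
\begin{equation}\label{dd}
\big|\phi[z_0,\dots,z_j]\big|=\bigg|\sum_{i=0}^j\frac{\phi(z_i)}{\prod_{h\le j,\,h\ne i}(z_i-z_h)}\bigg|
\le\sum_{i=0}^j\frac{t\,(k/m)^j}{i!\,(j-i)!}=\frac t{j!}\Big(\frac{2k}m\Big)^j .
\end{equation}

The projection of $B$ to $u^\perp$ has volume $\|u\|_1r^{d-1}\le\sqrt d\,r^{d-1}$. So some line parallel to $u$ meets $E$ in measure at least $m=\theta r/\sqrt d$. Let $\phi$ be the restriction of $F$ to this line. Since $k!\,\phi[z_0,\dots,z_k]$ is a value of $\phi^{(k)}$, inequality \eqref{dd} gives \eqref{first}.

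Next choose $y\in B$ with $|F(y)|=\|F\|_B$. Suppose that the ray from $y$ in direction $v$ meets $B$ in length $L(v)$ and $E$ in measure $m(v)$. In polar coordinates about $y$,
\[
\frac\theta d\int L(v)^d\,dv=|E|\le\int L(v)^{d-1}m(v)\,dv .
\]
So $E$ occupies at least a proportion $\theta/d$ of some segment $[y,y']\subset B$ with $y'\ne y$. Put $\phi(z):=F(y+z(y'-y))$ for $0\le z\le1$. Then \eqref{dd} holds with $m=\theta/d$, and by \eqref{first},
\[
|\phi^{(k)}|\le M(\sqrt d\,r)^k\le(M/s)(2kd/\theta)^k\,t .
\]
Newton's interpolation formula with nodes $z_0,\dots,z_{k-1}\in[0,1]$ now yields
\[
|\phi(0)|\le\sum_{j=0}^{k-1}\big|\phi[z_0,\dots,z_j]\big|+\frac{\max|\phi^{(k)}|}{k!}
\le\frac{Mt}s\sum_{j=0}^k\frac1{j!}\Big(\frac{2kd}\theta\Big)^j\le\frac{Mt}s\Big(\frac{2d}\theta\Big)^ke^k .
\]
As $2e<6$, this proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sub}]
Parts (a) and (b) are trivial for constant $F$, since $R\ge1$. Let $F=q_0+\vv q\cdot\vv f$ with $\vv q\ne\vv0$, and take $k\le l$ and $u$ from Assumption 1(ii) for $\vv q/\|\vv q\|_2$.

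(a) We may scale $F$ so that $\|\vv q\|_2=1$. Then \eqref{second} with $t=\ve\|F\|_B$ gives $(\theta/(6d))^l\le(\theta/(6d))^k\le R\ve$.

(b) Here $\|\vv q\|_2\ge1$, so $|\partial_u^kF|\ge s$. Apply \eqref{first} with $t=\|F\|_B$ and $\theta=1$, and use $s\ge R^{-1}$ and $r\le1$.

(c) Take $k$ and $u$ for $F=f_1$. If $k=1$, then $g=1$ everywhere. If $k\ge2$, apply \eqref{first} to $\partial_uf_1$ on $U$, with $k-1$ in place of $k$. For $z\ge1$ this gives
\[
|\{g^{-1/l}>z\}|\le|\{|\partial_uf_1|\le sz^{-l}\}|\le2ld\,z^{-l/(l-1)} .
\]
Integrating over $z$, we conclude that $\int_Ug^{-1/l}\le1+2ld(l-1)\le2l^2d$.
\end{proof}

\end{document}
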